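# Toric principal bundles from the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta, Khan, Biswas, Dey and Poddar classified torus-equivariant principal $G$-bundles on a complex toric variety, for any linear algebraic group $G$. The hard step, equivariant triviality on affine toric varieties, was deduced from the equivariant Oka principle. We give a short proof of the whole theorem, including this step, over any algebraically closed field. Homogeneous coordinates along one fibre cut out an equivariant formal section, and this section is algebraic because a power series of pure weight is a monomial. We also give short proofs of the same authors' theorems on stability, automorphisms, Levi reduction and splitting.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field and $G$ a smooth affine algebraic group over $k$, not necessarily connected or reductive. Let $X$ be any toric variety, with open torus $T$. For a cone $\sigma$ of its fan, write $X_\sigma$ for the affine open set, $x_\sigma$ for its distinguished point, and $T_\sigma$ for the stabilizer of $x_\sigma$. Fix a projection $\pi_\sigma\colon T\to T_\sigma$. The letters $\sigma,\tau,\delta$ denote maximal cones.

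A *toric bundle* is a principal right $G$-bundle $E\to X$ with a lift of the $T$-action that commutes with $G$. Local triviality may be taken in the étale or the Zariski topology. In either case $E\to X$ is smooth and affine.

A map from $T$ to $G$ or to $E$ is *regular on* an open set $U\supset T$ if it extends to a morphism on $U$. Since $T$ is dense, extensions are unique, and identities between them can be checked on $T$. For homomorphisms $\rho,\rho'\colon T\to G$ and $g\in G$, we write $\rho g\rho'^{-1}$ for the map $t\mapsto\rho(t)g\rho'(t)^{-1}$.

An *admissible collection* $(\rho,P)$ consists of homomorphisms $\rho_\sigma\colon T\to G$ and elements $P(\tau,\sigma)\in G$ such that

- (i) $\rho_\sigma$ factors through $\pi_\sigma$;
- (ii) $\rho_\tau P(\tau,\sigma)\rho_\sigma^{-1}$ is regular on $X_\sigma\cap X_\tau$;
- (iii) $P(\sigma,\sigma)=1$ and $P(\tau,\sigma)P(\sigma,\delta)P(\delta,\tau)=1$.

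Two admissible collections $(\rho,P)$ and $(\rho',P')$ are *equivalent* if there are $\alpha_\sigma,\beta_\sigma\in G$ such that

- (a) $\rho'_\sigma=\alpha_\sigma^{-1}\rho_\sigma\alpha_\sigma$;
- (b) $P'(\tau,\sigma)=\beta_\tau^{-1}P(\tau,\sigma)\beta_\sigma$;
- (c) $\rho_\sigma\beta_\sigma\alpha_\sigma^{-1}\rho_\sigma^{-1}$ is regular on $X_\sigma$.

**Theorem A.** *Isomorphism classes of toric bundles on $X$ are in bijection with equivalence classes of admissible collections.*

For $k=\mathbb C$ this is the main theorem of Dasgupta, Khan, Biswas, Dey and Poddar [1, Theorem 3.5]. It corrects and extends [2], and generalizes Kaneyama's classification of toric vector bundles [9].

### Previous proofs

The difficulty in Theorem A is to show that $E$ is equivariantly trivial over each $X_\sigma$. For $G=\mathrm{GL}_r$ this is easy: one lifts an eigenbasis of one fibre to eigensections (Klyachko [12, Proposition 2.1.1]). I know of three routes for more general groups.

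1. For $k=\mathbb C$ and arbitrary $G$, Biswas, Dey and Poddar [3, Corollary 2.3] trivialize $E$ topologically using Palais's slices and equivariant homotopy. They then apply the equivariant Oka principle of Heinzner and Kutzschebauch [6] and algebraize the result. This is the input to [1].
2. For reductive $G$ in any characteristic, [4, Theorem 4.1] gives a proof, credited there to a referee, from the Bardsley–Richardson version of Luna's slice theorem.
3. In full generality, the statement follows from Wedhorn's theorem on bundles over henselian pairs of quotient stacks [14, Theorem 3], which rests on work of Alper, Hall and Rydh.

The classification by piecewise linear maps of Kaveh and Manon [11] takes local triviality from the first two routes. They ask whether it can fail for non-reductive groups in positive characteristic.

### What is new

The contribution is the proof, which occupies Sections 2 and 3.

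- Local triviality is proved directly, with no Oka principle, slice theorem, stacks or structure theory of $G$. Besides basic toric geometry, the inputs are weight decompositions, the formal implicit function theorem and Krull's intersection theorem.
- The analysis of distinguished sections and their limits in [1, Section 3] is replaced by a single identity, (3) below.
- The argument is the same in every characteristic. It therefore gives an elementary negative answer to the question of Kaveh and Manon, an answer that also follows from [14].

Sections 4 and 5 are not needed for Theorem A. Section 4 proves the stability theorem of [1] by one application of Borel's fixed point theorem. Section 5 derives its theorems on automorphisms, Levi reduction and splitting.

Several ingredients are familiar. Choosing eigenfunctions as coordinates is the first step in the classical arguments of Luna and Białynicki-Birula; compare also [7, Theorem 2.22]. Equivariant formal sections, for cyclic groups, appear in [13, Section 2]. The reduction to a fixed point and the gluing construction are as in [2, 3].

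## 2. Local triviality

**Lemma 1.** *Let a torus act on affine $k$-schemes of finite type $Y=\operatorname{Spec}A$ and $Z=\operatorname{Spec}B$. Assume that $A$ is a domain with finite-dimensional weight spaces and that $Z$ has a fixed point $z$. Then every smooth equivariant morphism $p\colon Z\to Y$ has an equivariant section.*

*Proof.* Grade $A$ and $B$ by weights. The ideals $\mathfrak n\subset B$ of $z$ and $\mathfrak m\subset A$ of $p(z)$ are homogeneous. So we can choose homogeneous $f_1,\dots,f_d\in\mathfrak n$ whose differentials form a basis of the cotangent space at $z$ of the fibre of $p$.

By the implicit function theorem, the completions at $z$ and $p(z)$ satisfy $\widehat B=\widehat A[[f_1,\dots,f_d]]$. Indeed, $(p,f)\colon Z\to Y\times\mathbb A^d$ is a map of smooth $Y$-schemes that is bijective on relative tangent spaces at $z$, so it is étale at $z$. Hence the natural maps of graded algebras
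$$A/\mathfrak m^j\longrightarrow B/\big(\mathfrak n^j+(f_1,\dots,f_d)\big)$$
are isomorphisms. Inverting them gives compatible graded $A$-algebra homomorphisms $\varphi_j\colon B\to A/\mathfrak m^j$.

Fix a weight $u$. Since $\bigcap_j\mathfrak m^j=0$ and $\dim A_u<\infty$, we have $(A/\mathfrak m^j)_u=A_u$ for large $j$. So for $b\in B_u$ the sequence $\varphi_j(b)$ stabilizes at an element $\varphi(b)\in A_u$. The resulting graded linear map $\varphi\colon B\to A$ is an $A$-algebra homomorphism, because it is one modulo every $\mathfrak m^j$. It defines the required section. ∎

**Proposition 2.** *For every toric bundle $E$ and every $\sigma$, there are a homomorphism $\rho\colon T\to G$ factoring through $\pi_\sigma$ and a section $s$ of $E$ over $X_\sigma$ such that*
$$s(tx)=t\,s(x)\,\rho(t)^{-1}\qquad(t\in T,\ x\in X_\sigma).\tag{1}$$

*Proof.* Let $T'=\ker\pi_\sigma$, and let $Y$ be the closure of $T_\sigma$ in $X_\sigma$. The splitting $T=T'\times T_\sigma$ gives $X_\sigma=T'\times Y$. Here $Y$ is an affine toric variety for $T_\sigma$ with fixed point $x_\sigma$. The weight spaces of $k[Y]\subset k[T_\sigma]$ have dimension at most one.

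Choose $z\in E$ over $x_\sigma$. The equation $tz=z\rho(t)$ defines a homomorphism $\rho\colon T_\sigma\to G$, which we extend to $T$ through $\pi_\sigma$. The formula
$$t*q=t\,q\,\rho(t)^{-1}\qquad(q\in E)$$
defines a second lift of the $T$-action to $E$, for which $T_\sigma$ fixes $z$.

Lemma 1, applied to $E|_Y\to Y$, gives a section $s$ over $Y$ that is $T_\sigma$-equivariant for $*$. Extend it to $X_\sigma$ by $s(t'y)=t'*s(y)$ for $t'\in T'$ and $y\in Y$. Then $s$ is $T$-equivariant for $*$, which is (1). ∎

## 3. Proof of Theorem A

Let $E_1$ be the fibre of $E$ over $1\in T$. A *chart on $\sigma$* is a pair $(e,\rho)$, with $e\in E_1$ and $\rho\colon T\to G$ a homomorphism factoring through $\pi_\sigma$, such that
$$s(t)=t\,e\,\rho(t)^{-1}$$
is regular on $X_\sigma$. Charts exist: take $e=s(1)$ in Proposition 2.

For any chart, the extension $s$ is a section satisfying (1), by density. So $(x,g)\mapsto s(x)g$ identifies $E|_{X_\sigma}$ with
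$$X_\sigma\times G,\qquad t(x,g)=(tx,\rho(t)g).\tag{2}$$
For any $g\in G$ and any homomorphism $\rho'\colon T\to G$ we have
$$t\,(eg)\,\rho'(t)^{-1}=s(t)\cdot\rho(t)\,g\,\rho'(t)^{-1}.\tag{3}$$
Thus, on an open subset of $X_\sigma$, the left side is regular exactly when $\rho g\rho'^{-1}$ is.

Choose a chart $(e_\sigma,\rho_\sigma)$ on each $\sigma$, with section $s_\sigma$, and define $P$ by $e_\sigma=e_\tau P(\tau,\sigma)$. Call $(\rho,P)$ a *collection of $E$*. Isomorphic bundles have the same collections. The theorem follows from the next three statements.

**Step 1. Every collection of $E$ is admissible.** Conditions (i) and (iii) are clear. By (3),
$$s_\sigma=s_\tau\cdot\rho_\tau P(\tau,\sigma)\rho_\sigma^{-1}\quad\text{on }T,\tag{4}$$
and this gives (ii).

**Step 2. Every admissible collection is a collection of a toric bundle, unique up to isomorphism.** Let $\phi_{\tau\sigma}$ be the extension in (ii). The identities
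$$\phi_{\tau\sigma}\phi_{\sigma\delta}=\phi_{\tau\delta},\qquad \phi_{\tau\sigma}(tx)\rho_\sigma(t)=\rho_\tau(t)\phi_{\tau\sigma}(x)$$
hold on $T$, hence on the overlaps. So the bundles (2) with $\rho=\rho_\sigma$ glue to a toric bundle by $(x,g)_\sigma\sim(x,\phi_{\tau\sigma}(x)g)_\tau$. Its charts $\big((1,1)_\sigma,\rho_\sigma\big)$ give back $(\rho,P)$. By (2) and (4), every toric bundle having $(\rho,P)$ as a collection is isomorphic to this one.

**Step 3. The collections of $E$ are exactly those equivalent to any one of them.** Fix charts $(e_\sigma,\rho_\sigma)$. By (3), the charts on $\sigma$ are exactly the pairs $(e_\sigma\beta_\sigma,\rho'_\sigma)$ such that $\rho'_\sigma$ factors through $\pi_\sigma$ and
$$\rho_\sigma\beta_\sigma\rho_\sigma'^{-1}\ \text{ is regular on }X_\sigma.\tag{5}$$
Such a change of charts changes $P$ by rule (b). It remains to show that (5) holds if and only if (a) and (c) hold for some $\alpha_\sigma$. We drop the subscript on $\rho,\rho',\alpha,\beta$.

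If (a) holds, then $\rho\beta\rho'^{-1}=(\rho\beta\alpha^{-1}\rho^{-1})\alpha$, so (5) is equivalent to (c). Hence we need only show that (5) implies (a) for some $\alpha$.

Let $h\colon X_\sigma\to G$ be the extension in (5), and put $\alpha=h(x_\sigma)$. By density, $h(tx)=\rho(t)h(x)\rho'(t)^{-1}$. Taking $x=x_\sigma$ and $t\in T_\sigma$ gives $\rho'=\alpha^{-1}\rho\alpha$ on $T_\sigma$. Both sides factor through $\pi_\sigma$, so they agree on $T$.

This completes the proof of Theorem A. ∎

## 4. Stability

From now on, $k=\mathbb C$ and $G$ is connected and reductive. The standard facts on algebraic groups used below are in [5].

In this section $X$ is nonsingular and projective, with a fixed polarization. An open set is *big* if its complement has codimension at least two. A *test* for $E$ consists of

- a parabolic subgroup $Q\ne G$;
- a reduction $E_Q$ of $E$ to $Q$ over a big open set;
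- a nontrivial character $\chi$ of $Q$ that is trivial on the connected centre of $G$ and dominant for a Borel subgroup contained in $Q$.

The *degree* of the test is the degree of the line bundle $E_Q(\chi)$. The test is *equivariant* if the open set and the reduction are $T$-stable.

The bundle $E$ is *stable* if all tests have negative degree, and *semistable* if all have nonpositive degree. *Equivariant* stability and semistability impose these conditions only on equivariant tests.

**Theorem B.** *For every test there is an equivariant test of at least the same degree. Hence a toric bundle is (semi)stable if and only if it is equivariantly (semi)stable.*

The second sentence contains [1, Theorem 7.6]. The proof there uses the socle of the adjoint bundle, polystability and Krull–Schmidt reduction for principal bundles.

*Proof.* Let $V$ be the irreducible $G$-module of highest weight $\chi$, and let $\ell$ be its highest weight line. The stabilizer $Q'\supset Q$ of $\ell$ is parabolic, and it acts on $\ell$ by an extension of $\chi$, again denoted $\chi$. We have $Q'\neq G$, because a character of $G$ that is trivial on the connected centre is trivial.

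Let $C=G\ell\subset V$ be the closed cone over $G/Q'\subset\mathbb P(V)$. Put $\mathcal V=E\times^GV$ and $\mathcal C=E\times^GC$. Over any open set, reductions $E_{Q'}$ correspond to line subbundles of $\mathcal V$ contained in $\mathcal C$, the subbundle being $E_{Q'}(\chi)$.

The given test yields a line subbundle $E_Q(\chi)$ contained in $\mathcal C$ over a big open set. Since $X$ is nonsingular, $E_Q(\chi)$ extends to a line bundle $L$ on $X$, and the inclusion extends to a nonzero map $L\to\mathcal V$ with values in $\mathcal C$. Like every line bundle on $X$, $L$ comes from a $T$-invariant divisor, so it can be $T$-linearized.

The maps with values in $\mathcal C$ form a nonzero closed $T$-stable cone in the finite-dimensional $T$-module $\operatorname{Hom}(L,\mathcal V)$. By Borel's fixed point theorem, this cone contains a $T$-eigenvector $\psi$.

Let $D\ge0$ be the divisor of zeros of $\psi$; it is $T$-invariant. Over a $T$-stable big open set, $\psi$ embeds $L(D)$ as a $T$-stable line subbundle of $\mathcal V$ contained in $\mathcal C$. This gives an equivariant test of degree $\deg L+\deg D\ge\deg L$. ∎

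## 5. Automorphisms, Levi reduction and splitting

Let $X$ be arbitrary again. Fix $e\in E_1$ and a closed embedding $G\subset\mathrm{GL}(V)$. If $(e',\rho)$ is a chart, then so is $(e'g,g^{-1}\rho g)$, by (3). So we may take all charts of the form $(e,\rho_\sigma)$.

For a ray $\gamma$ of $\sigma$, let $\lambda_\gamma$ be its primitive one-parameter subgroup of $T$, and put $\mu=\rho_\sigma\circ\lambda_\gamma$. Define
$$F^i_\gamma=\{w\in V:\ \lim_{a\to0}a^{-i}\mu(a)w\text{ exists}\}.$$
This is the sum of the $\mu$-weight spaces of weight at least $i$. It depends neither on $\sigma$ nor on the chart $(e,\rho_\sigma)$: for two choices, $\mu\mu'^{-1}$ has a limit in $G$ at $0$, by (3). The stabilizer in $G$ of the filtration $F_\gamma$ is the parabolic subgroup
$$P^\gamma=\{g\in G:\ \lim_{a\to0}\mu(a)g\mu(a)^{-1}\text{ exists}\}.$$
Let $\Gamma$ be the intersection of the $P^\gamma$ over all rays of the fan. We say that $E$ *splits* if it has an equivariant reduction to a torus.

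**Theorem C** ([1, Theorem 5.5, Proposition 6.4, Theorem 6.9]).

1. *Sending $\Phi$ to the element $g$ with $\Phi(e)=eg$ is an isomorphism $\operatorname{Aut}_T(E)\cong\Gamma$.*
2. *For a torus $S\subset G$, the bundle $E$ has an equivariant reduction to the Levi subgroup $C_G(S)$ containing $e$ if and only if $S\subset\Gamma$.*
3. *If $G$ is a closed subgroup of a connected reductive group $G'$ and $E'=E\times^GG'$ splits, then $E$ splits.*

Parts 1 and 2 follow the ideas of [1]; see also [8]. The proof of part 3 is different from the one in [1].

*Proof.* **Part 1.** Let $\Gamma_\sigma$ be the group of $g\in G$ for which $\rho_\sigma g\rho_\sigma^{-1}$ is regular on $X_\sigma$. In a basis of weight vectors for $\rho_\sigma$, with weights $u_i$, this matrix has entries $g_{ij}\chi^{u_i-u_j}$ and constant determinant. A character $\chi^u$ is regular on $X_\sigma$ exactly when $u$ is nonnegative on the rays of $\sigma$. Hence $\Gamma_\sigma=\bigcap_{\gamma\subset\sigma}P^\gamma$.

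The equivariant automorphisms of $E|_T$ are the maps $teh\mapsto tegh$ with $g\in G$. By (3), such a map sends $s_\sigma$ to $s_\sigma\cdot\rho_\sigma g\rho_\sigma^{-1}$. So it extends over $X_\sigma$ exactly when $g\in\Gamma_\sigma$.

**Part 2.** For a closed subgroup $H\subset G$, an equivariant reduction to $H$ containing $e$ exists if and only if the charts $(e,\rho_\sigma)$ can be chosen with $\rho_\sigma(T)\subset H$. Indeed, charts of a reduction are charts of $E$. Conversely, if all $\rho_\sigma(T)\subset H$, the subbundles $s_\sigma H$ agree on overlaps by (4).

If every $\rho_\sigma$ commutes with $S$, then $S\subset\Gamma$. Conversely, let $S\subset\Gamma$. Both $S$ and $\rho_\sigma(T)$ are tori of $\Gamma_\sigma$. By conjugacy of maximal tori, $\rho'=g^{-1}\rho_\sigma g$ commutes with $S$ for some $g\in\Gamma_\sigma$. The pair $(e,\rho')$ is a chart, because $\rho_\sigma\rho'^{-1}=(\rho_\sigma g^{-1}\rho_\sigma^{-1})g$ is regular on $X_\sigma$.

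**Part 3.** Take $V$ to be a faithful $G'$-module, and view $E$ inside $E'$. After translating the given reduction by an element of $G'$, we may assume that it contains $e$. So $E'$ has charts $(e,\rho'_\sigma)$ with values in a single torus $K\subset G'$. Charts of $E$ are also charts of $E'$, so the $\rho'_\sigma$ define the same filtrations $F_\gamma$. In particular, $K$ preserves all these filtrations.

Let $S$ be a maximal torus of $\Gamma$. By part 2, choose the $\rho_\sigma$ to commute with $S$. We show that $\rho_\sigma(T)\subset S$. The $\lambda_\gamma$ with $\gamma\subset\sigma$ generate $T_\sigma$, so it suffices to treat $\mu=\rho_\sigma\circ\lambda_\gamma$.

Let $\xi\in\operatorname{Lie}G$ and $\xi'\in\operatorname{Lie}K$ be the derivatives of $\mu$ and $\rho'_\sigma\circ\lambda_\gamma$. Both act on $F^i_\gamma/F^{i+1}_\gamma$ as the scalar $i$. So $\xi'-\xi\in\operatorname{End}V$ has only positive $\mu$-weights.

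Since $G$ is reductive, there is a $G$-equivariant projection $\mathrm{pr}\colon\operatorname{End}V\to\operatorname{Lie}G$. It respects the weights of every one-parameter subgroup of $G$. As $\xi'$ preserves all the filtrations, so does $\mathrm{pr}(\xi')$. Thus $\mathrm{pr}(\xi')\in\operatorname{Lie}\Gamma$. Let $\eta\in\operatorname{Lie}\Gamma$ be its $S$-invariant component.

Since $S$ commutes with $\mu$, the element $\eta-\xi$ has only positive $\mu$-weights. So $\eta$ acts on $F^i_\gamma/F^{i+1}_\gamma$ as $i$, and is therefore diagonalizable. The connected centralizer of the maximal torus $S$ in $\Gamma$ is the direct product of $S$ and a unipotent group. Hence $\eta\in\operatorname{Lie}S$.

It follows that $\eta-\xi$ also has $\mu$-weight zero. So $\xi=\eta\in\operatorname{Lie}S$, and $\mu$ takes values in $S$. ∎

Kaneyama proved that toric vector bundles of rank $r<n$ on $\mathbb P^n$ split equivariantly [10, Corollary 3.5]. Part 3 with $G'=\mathrm{GL}_r$ therefore gives [1, Theorem 6.11]: if $G\subset\mathrm{GL}_r$ and $r<n$, every toric $G$-bundle on $\mathbb P^n$ splits.
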